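# The N-sum box is a chirp: an elementary proof of the characterization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allaix, Lu, Yao, Pllaha, Hollanti and Jafar characterized the linear maps computed by an $N$-sum box, using the stabilizer formalism. We prove their theorem, over every finite field, from linear algebra and the orthogonality of characters. The transmitters share a quadratic phase function (a chirp), and the protocol works because shifting a chirp is the same as modulating it. The self-orthogonality condition is necessary because second differences are symmetric. The version with local transformations follows from a $2\times2$ determinant.

## 1. The theorem

Let $F=\mathbb F_q$ have characteristic $p$, and put $\chi(c)=e^{2\pi i\operatorname{tr}(c)/p}$, where $\operatorname{tr}:F\to\mathbb F_p$ is the trace. We use the orthogonality relation $\sum_t\chi(t^\top w)=0$ for every nonzero vector $w$, and its consequence, Fourier inversion.

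A pure state of $N$ qudits is a nonzero function $\psi:F^N\to\mathbb C$, taken up to a scalar. We write $\sim$ for equality up to a nonzero scalar.

Each of $N$ transmitters holds one qudit of a shared state that does not depend on the inputs. Transmitter $n$ gets $(a_n,b_n)\in F^2$, applies $\mathsf X(a_n)\mathsf Z(b_n)$ to its qudit, and sends the qudit to a receiver who has no other quantum resource. On input $x=(a,b)\in F^{2N}$, the state $\psi$ thus becomes $W(a,b)\psi$, where
$$
(W(a,b)\psi)(a+u)=\chi(b^\top u)\,\psi(u)\qquad(u\in F^N).
$$

Let $M=(A\ \ B)$ with $A,B\in F^{k\times N}$.

- $M$ is **feasible** if, for some shared state (pure or mixed) and some measurement, the receiver outputs $Mx=Aa+Bb$ with certainty on every input.
- $M$ is **self-orthogonal** if $AB^\top=BA^\top$. Together with $k=N=\operatorname{rank}M$, this is the *strong self-orthogonality* of [1].
- A **local invertible transformation** (LIT) is a $2N\times 2N$ matrix $\Lambda$ that acts on each pair $(a_n,b_n)$ by some $L_n\in\mathrm{GL}_2(F)$.
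- $M$ is **feasible with LITs** if $PM\Lambda$ is feasible for some $P\in\mathrm{GL}_k(F)$ and some LIT $\Lambda$.

**Theorem.**

**(a)** *$M$ is feasible if and only if $AB^\top=BA^\top$.*

**(b)** *$M$ is feasible with LITs if and only if $A\Delta B^\top=B\Delta A^\top$ for some invertible diagonal matrix $\Delta$.*

**(c)** *If $k=N=\operatorname{rank}M$, then $M$ is feasible with LITs if and only if some $PM\Lambda$ equals $(I\ \ S)$ with $S$ symmetric.*

Sections 2–4 contain the whole proof. Section 5 checks that our protocol is stabilizer-based in the sense of [1], so that we recover Theorems 1–5 and 7 and Lemma 2 of that paper. Its remaining theorem is an application that uses the box as a black box.

### Previous work

The characterization is due to Allaix et al. [1], building on Song and Hayashi [2, Protocol 1]. The simplest general proof I know in the literature is theirs: prepare a stabilizer state, regard the input as an error, and measure the syndrome. Written out, it has four steps.

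1. Lift a self-orthogonal subspace to a group of commuting operators.
2. Diagonalize the group, index its eigenspaces by cosets of the symplectic dual, and find how $W(x)$ permutes them. In [1] this is quoted from [3, Proposition 2.2].
3. Convert cosets to coordinates and determine which matrices arise.
4. For LITs, reach a standard form by a column-swapping algorithm, and derive the criterion in (b) from that form.

Later papers, such as [4, 5], quote the result. Special cases have direct verifications, such as the two-sum protocol and its GHZ version [6, Lemma 1].

The ingredients used below are classical. Stabilizer states are known to be quadratic phases on affine subspaces [7, 8]. Those derivations start from a stabilizer group and reduce its generators to a normal form. The same functions appear in time-frequency analysis as subcharacters of second degree, and their overlaps with their time-frequency shifts are known [9]. Turning a delay into a frequency shift is the usual way of using chirps in radar.

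### What is new

The contribution is a direct proof of the whole characterization.

- **Sufficiency.** Steps 1–3 are replaced by the expansion of one quadratic form. The state and the measurement are written down from $A$ and $B$. The argument uses no commutation relation, diagonalization, symplectic duality or normal form. It needs no rank hypothesis and no separate case for characteristic 2.
- **Necessity.** In [1], necessity is proved only for the stabilizer construction. Here it holds for every shared state and every measurement, with the $\mathsf X,\mathsf Z$ encoding fixed as above.
- **LITs.** Step 4 is replaced by a single identity, and (b) no longer depends on (c).

One can also trim steps 1–3 by starting from an arbitrary common eigenvector. That gives a sufficiency proof about as long as Section 2, but it still rests on the spectral theory of commuting operators and leaves the state and decoder implicit.

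## 2. Self-orthogonality is sufficient

Assume $AB^\top=BA^\top$, and let $C=\{B^\top t:t\in F^k\}$ be the row space of $B$.

**The state.** We want a function $\psi$, of modulus 1 on $C$ and zero elsewhere, such that
$$
\psi(u-B^\top s)=\psi(B^\top s)\,\chi(s^\top Au)\,\psi(u)\qquad(u\in F^N,\ s\in F^k).\tag{1}
$$
For odd $q$ one can take $\psi(B^\top t)=\chi(-\tfrac12t^\top AB^\top t)$. The following version of this formula works for all $q$.

The expression $\operatorname{tr}(s^\top AB^\top t)$ is symmetric in $s,t$ and depends on $t$ only through $B^\top t$. It is therefore a symmetric $\mathbb F_p$-bilinear form in the vectors $B^\top s,B^\top t\in C$. Fix an $\mathbb F_p$-basis of $C$, and let $\Gamma$ be the matrix of this form, with entries in $\{0,\dots,p-1\}$. For $u\in C$ with integer coordinate vector $n$, set
$$
\psi(u)=\tau^{-n^\top\Gamma n},\qquad\tau=-e^{\pi i/p}.
$$
(This choice of $\tau$ is standard; see [10].) Since $\tau^{2p}=\tau^{p^2}=1$, the value depends only on $n$ modulo $p$.

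Let $m$ be a coordinate vector of $B^\top s$. Since $\tau^2=e^{2\pi i/p}$, the expansion
$$
-(n-m)^\top\Gamma(n-m)=-m^\top\Gamma m+2m^\top\Gamma n-n^\top\Gamma n
$$
proves (1) for $u\in C$. For $u\notin C$ both sides vanish.

**The measurement.** Let $r$ range over a set of representatives of $F^N/C$, and $z$ over a set of representatives of $F^N/\ker B$. This gives $q^N$ nonzero vectors $W(r,z)\psi$, and they are pairwise orthogonal:

- Different $r$ give disjoint supports $r+C$.
- For equal $r$ and $z\ne z'$, the inner product is $\sum_{u\in C}\chi((z-z')^\top u)$. This is a multiple of $\sum_t\chi(t^\top B(z-z'))=0$.

The receiver measures in this basis and outputs $Ar+Bz$. In other words, it finds the coset, divides out the chirp, and takes a Fourier transform.

**Correctness.** Given the input $(a,b)$, write $a=r+B^\top s$. By (1),
$$
(W(a,b)\psi)(r+u)=\chi\big(b^\top(u-B^\top s)\big)\,\psi(u-B^\top s)=\gamma\,\chi\big((b+A^\top s)^\top u\big)\,\psi(u),\tag{2}
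$$
where $\gamma\neq0$ does not depend on $u$.

Let $z$ be the representative of $b+A^\top s$. Elements of $\ker B$ are orthogonal to $C$, so (2) says that $W(a,b)\psi\sim W(r,z)\psi$. The receiver therefore outputs, with certainty,
$$
Ar+Bz=Ar+BA^\top s+Bb=A(r+B^\top s)+Bb=Aa+Bb.\qquad\blacksquare
$$

*Examples with $q=2$.* For the map $(a_1+a_2,\ b_1+b_2)$ we get $C=\{00,11\}$ and $\Gamma=0$, which gives the Bell state and the Bell measurement. For $M=(1\ \ 1)$ we get $\psi=|0\rangle+i|1\rangle$.

## 3. Self-orthogonality is necessary

Suppose $M$ is feasible, and let $C$ again be the row space of $B$. If a mixed state never fails, neither do its pure components, so we may assume that the shared state is a pure state $\psi$.

States that give different outputs with certainty are orthogonal. Comparing the input $(a,b)$ with the input $0$, and writing $g_a(u)=\psi(u)\overline{\psi(u+a)}$, we get
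$$
\sum_u g_a(u)\,\chi(b^\top u)=\langle\psi,W(a,b)\psi\rangle=0\qquad\text{whenever }Aa+Bb\ne0.
$$
By Fourier inversion, $g_a$ is a linear combination of the functions $u\mapsto\chi(-b^\top u)$ with $Bb=-Aa$. Hence
$$
g_a(u+B^\top t)=\chi(t^\top Aa)\,g_a(u).\tag{3}
$$

Taking $a=0$ shows that $|\psi|$ is constant on cosets of $C$. Choose $u$ with $\psi(u)\ne0$, and rescale so that $|\psi|=1$ on $u+C$. Taking $a=B^\top s$ in (3) now gives
$$
\chi(t^\top AB^\top s)=\frac{\psi(u+B^\top s)\,\psi(u+B^\top t)}{\psi(u)\,\psi(u+B^\top s+B^\top t)}.
$$
The right side is symmetric in $s$ and $t$. So $\chi\big(t^\top(AB^\top-BA^\top)s\big)=1$ for all $s,t$, which forces $AB^\top=BA^\top$. This proves (a). $\blacksquare$

## 4. Local transformations

Let $A_n,B_n$ be the $n$-th columns of $A,B$, and put
$$
\Omega(M)=AB^\top-BA^\top=\sum_n\big(A_nB_n^\top-B_nA_n^\top\big).
$$

**Proof of (b).** The $n$-th summand is bilinear and alternating in $(A_n,B_n)$. Replacing $(A_n\ B_n)$ by $(A_n\ B_n)L_n$ therefore multiplies it by $\det L_n$. So
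$$
\Omega(PM\Lambda)=P\,(A\Delta B^\top-B\Delta A^\top)\,P^\top,\qquad\Delta=\operatorname{diag}(\det L_1,\dots,\det L_N).\tag{4}
$$
Every invertible diagonal $\Delta$ arises in this way. Now apply (a). $\blacksquare$

**Proof of (c).** The matrix $(I\ \ S)$ is self-orthogonal exactly when $S$ is symmetric. This gives one direction.

For the other, we may assume that $M$ itself is self-orthogonal. We use a classical choice of columns [11, §41], [12]. Choose $T$ so that $(A_n)_{n\in T}$ is a basis of the column space of $A$. For each $n\notin T$, replace $(A_n,B_n)$ by $(-B_n,A_n)$. By (4), the resulting matrix $(A'\ \ B')$ is self-orthogonal.

Suppose $t^\top A'=0$. Then $t^\top A=0$, and $t^\top B_n=0$ for $n\notin T$. Therefore
$$
0=BA^\top t=AB^\top t=\sum_{n\in T}(t^\top B_n)\,A_n,
$$
so $t^\top B_n=0$ for $n\in T$ as well. Thus $t^\top M=0$, and $t=0$ because $M$ has rank $N$.

Hence $A'$ is invertible, and $A'^{-1}(A'\ \ B')=(I\ \ S)$ is self-orthogonal by (4). $\blacksquare$

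## 5. Translation into the language of [1]

The proof above does not use this section. Let $J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}$, so that $JM^\top s=(-B^\top s,A^\top s)$ and $MJM^\top=-\Omega(M)$.

**The matrices are the same.** Theorems 1 and 7 of [1] concern
$$
M=(0\ \ I_k)\,(G^\perp\ \ H)^{-1},
$$
where $G^\top JG^\perp=0$ and $G$ consists of the first $k$ columns of $G^\perp$. Theorem 1 is the case $k=N$, $G^\perp=G$.

Both $M$ and $G^\top J$ have rank $k$ and annihilate the $2N-k$ independent columns of $G^\perp$. So $M=PG^\top J$ with $P$ invertible. It follows that $JM^\top=GP^\top$ and $MJM^\top=MGP^\top=0$. Section 2 therefore applies.

Conversely, let $M$ be self-orthogonal of rank $k=N$. Take $G=JM^\top$ and any $H$ with $MH=I$. Then $G$ has rank $N$, $G^\top JG=0$, and $M(G\ \ H)=(0\ \ I)$. So $(G\ \ H)$ is invertible and $M$ has the displayed form. The two directions give Lemma 2 of [1].

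**The state is a stabilizer state.** Let $M$ be self-orthogonal, and let $V$ be the column space of $JM^\top$. In the situation above, this is the column space of $G$.

Equation (2), with $r=0$ and $b=-A^\top s$, shows that $W(v)\psi\sim\psi$ for all $v\in V$. Let $U_v$ be the multiple of $W(v)$ that fixes $\psi$. The definition of $W$ gives
$$
W(a',b')\,W(a,b)=\chi(b'^\top a)\,W(a+a',b+b').
$$
So $U_vU_{v'}$ is a multiple of $W(v+v')$ that fixes $\psi$, and must equal $U_{v+v'}$. The $U_v$ thus form a stabilizer group for $V$. It is maximal when $\operatorname{rank}M=N$.

**The output is the syndrome.** For $v=JM^\top s$, the same product rule gives
$$
U_vW(x)=\chi(s^\top Mx)\,W(x)U_v.\tag{5}
$$
A basis vector $W(r,z)\psi$ with output $y=Ar+Bz$ therefore has eigenvalue $\chi(s^\top y)$ under $U_v$. So the basis vectors with output $y$ span exactly one joint eigenspace $E_y$, and our receiver reports the outcome of the stabilizer measurement used in [1].

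This gives Theorem 1 of [1]. It also gives Theorem 2, since a non-maximal stabilizer has fewer than $q^N$ syndromes and cannot serve a matrix of rank $N$. Theorems 3–5 are parts (b) and (c).

**Fewer outputs.** For $k<N$, the box in Theorem 7 of [1] starts from the maximally mixed state on $E_0$. By (5), the unitary $W(x)$ maps $E_0$ onto $E_{Mx}$. So with this starting state the output is still $Mx$, and the received state depends on $x$ only through $Mx$. This gives Theorem 7, together with the privacy property for which [1] uses it.
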